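# Exact low-frequency crossover of dynamic phase transitions in ferromagnetic thin films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the dynamic transition temperature of a nearest-neighbor Ising film in a weak oscillating field of long period $P$. The film has $L$ layers and surface-to-bulk exchange ratio $R$. For a sample of fixed size and $R\ge 2/3$ we obtain $\lim T_c\ln P$ in closed form. For growing and infinite samples we obtain it up to a term that stays bounded as the amplitude $H_0$ tends to zero. We prove that the thickness dependence of $T_c$ reverses as $R$ increases. However, the thickness-independent crossover reported in simulations and in effective-field theory does not exist in this regime. Fixed samples of thicknesses $L$ and $L'$ cross once, at $R_c=1+\frac12\sqrt{LL'}\,(1+H_0/4)+O(H_0^2)$, and no three thicknesses share a crossing. The leading term of $R_c$ is the same for the infinite film.

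## I. INTRODUCTION

A spin at the surface of a ferromagnet has fewer neighbors than an interior spin, and its exchange constant $J_s$ need not equal the bulk value $J_b$. In a film these two effects compete. The transition temperature is found to rise with the thickness $L$ when $R=J_s/J_b$ is small, and to fall when $R$ is large. The dividing value $R_c$ is usually identified with the special point of the semi-infinite system [1].

An oscillating field adds a second competition, between its period $P$ and the lifetime of the unfavored phase. For short periods the magnetization keeps its sign, while for long periods it follows the field [2]. This dynamic phase transition (DPT) has been observed in Co/Pt multilayers and in Co films [3,4].

On the theoretical side, Aktaş, Akıncı and Polat studied driven films by effective-field theory [5]. They found a thickness-independent point at $R_c\approx1.305$, insensitive to amplitude and frequency. Aktaş, Vatansever and Polat reported such a point in Monte Carlo simulations with $L=3,4,5$ and $P=100$ [6]. They could not decide whether its slight drift with amplitude is real. Tauscher and Pleimling located a dynamic special point near $R=1.45$ [7]. For the square lattice, Korniss, Rikvold and Novotny estimated the DPT from nucleation theory and separated the regimes of small and large samples [8]. Recent analytical work treats the driven Curie–Weiss model [9] and the semi-infinite model in equilibrium [10]. We know of no proof of a crossover in driven lattice films.

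Our methods come from the theory of metastability. Neves and Schonmann found the critical droplet in two dimensions [11], and Ben Arous and Cerf found it in three [12]. Cirillo and Lebowitz treated free edges [13]. Infinite systems were studied by Schonmann [14], Dehghanpour and Schonmann [15], and Cerf and Manzo [16]. The principle that $T\ln P$ should be compared with an energy barrier is Freidlin's [17].

Here we find the exact barrier of a film with modified surfaces, prove the resulting transition under a sinusoidal field, and locate every crossing of the transition lines. Section II defines the model, Section III gives the results and their proofs, and Section IV concludes.

## II. MODEL AND DYNAMICS

We consider
$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}s_is_j-h(t)\sum_is_i,\qquad h(t)=H_0\sin(2\pi t/P),\tag{1}$$
with $s_i=\pm1$ on an $N\times N\times L$ simple cubic lattice. The lattice is periodic in the plane and has free surfaces. We allow $N=\infty$ and set $J_b=k_B=1$. The coupling within layer $k$ is $J_k$, where $J_1=J_L=R$. All other couplings equal 1. Throughout,
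$$L\ge3,\qquad R>0,\qquad 0<H_0\le\frac1{2L},\qquad K=\sum_kJ_k=L-2+2R.$$

Each spin flips at the Metropolis rate $\min(1,e^{-\beta\Delta\mathcal H})$, with $\beta=1/T$. This corresponds to random site selection, whereas Ref. [6] visits the sites in sequence.

We take $P\to\infty$ at fixed scaled temperature $\theta=T\ln P$, so that $P=e^{\beta\theta}$. Let $M(t)$ be the magnetization per spin, measured in a fixed box if $N=\infty$. After discarding one cycle, we measure
$$Q=\frac1{nP}\int_P^{(n+1)P}M(t)\,dt.\tag{2}$$

- The film is **ordered** at $\theta$ if, from the all-plus state, $\langle Q\rangle\to1$ uniformly in $n\le P^\delta$ for some $\delta>0$.
- It is **disordered** at $\theta$ if $\langle Q^2\rangle\to0$ whenever $n\to\infty$, uniformly in the initial state.

Below, $C$ denotes constants independent of $\beta$. We use four standard tools [18–20].

**(T1) Monotonicity.** Give each site two rate-one clocks, labeled $\pm$. Each ring carries a uniform number $U\in[0,1]$ and sets $s_i=\pm1$ if $U\le e^{\pm2\beta(\phi_i+h(t))}$, where $\phi_i=\sum_jJ_{ij}s_j$. With the same rings, the trajectory is increasing in the initial state, in the field, and in any frozen spins.

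**(T2) Finite speed.** Except with probability $e^{-t}$, the history of a spin over a time $t\ge1$ depends only on spins and rings within distance $Ct$.

The other two tools concern a fixed finite region in a constant field, where the dynamics is reversible. Paths consist of single flips, and $E$ denotes the energy.

**(T3) Resistance bound.** Suppose $S$ and $S'$ are joined by a path of energy at most $E^*$. Their effective resistance is then at most $Ce^{\beta(E^*-E_{\min})}$. By the commute-time identity, the mean time from $S$ to $S'$ obeys the same bound. The first excursion from $S$ reaches $S'$ with probability at least $e^{-\beta(E^*-E(S))}/C$.

**(T4) Relaxation bound.** Suppose every $S$ is joined to a set $\mathcal A$ by a path of energy at most $E(S)+w$. Cauchy–Schwarz along these paths shows that the chain killed on $\mathcal A$ has decay rate at least $e^{-\beta w}/C$. Hence, from any state, $\mathcal A$ is reached by time $\frac12e^{\beta(w+1)}$, except with probability $\exp(C\beta-e^\beta/C)$. We call such probabilities *negligible*. They are smaller than every power of $1/P$.

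## III. RESULTS AND DISCUSSION

### A. Transition temperatures and crossover

For $0<h\le1/(2L)$ define
$$\lambda=\frac{2K}{Lh},\qquad \ell=\lceil\lambda\rceil,\qquad \Gamma(h)=8K\ell-2hL(\ell^2-\ell+2)+2+2h.\tag{3}$$
Note that $\lambda\ge4K>4$. The integer $\ell$ maximizes the expression for $\Gamma$, so $\Gamma$ is continuous in $h$ and $R$. With $x=\ell-\lambda\in[0,1)$,
$$\Gamma=\frac{8K^2}{Lh}+4K+2-\varepsilon,\qquad \varepsilon=2hL(2-x+x^2)-2h\in(0,4hL).\tag{4}$$
Put $\Gamma^+=\Gamma$ if $R\ge2/3$, and $\Gamma^+=\Gamma+4hL$ otherwise. The constant $W=W(L,R)$ below comes from Lemma 6. It is independent of $H_0$ and bounded for bounded $R$.

**Theorem 1 (fixed sample).** Fix $N\ge4\ell(H_0)$. The film is ordered for $\theta<\Gamma(H_0)$ and disordered for $\theta>\Gamma^+(H_0)$. Thus, for $R\ge2/3$, the transition lies at
$$T_c\ln P=\Gamma(H_0).$$
If $3W<\theta<\Gamma(H_0)$, then $\langle|Q|\rangle\to1$ from every initial state, and in particular in the periodic steady state.

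**Theorem 2 (large and infinite samples).** Let $N=\lceil P^\nu\rceil$ with $\nu>0$, or let $N=\infty$ and $\nu=\infty$. Put $\bar\nu=\min(\nu,1)$ and
$$\theta_*=\frac{8\,(L-2+2R)^2}{(1+2\bar\nu)\,L\,H_0}.\tag{5}$$
The film is ordered for $\theta<\theta_*-1$ and disordered for $\theta>\theta_*+5W$. In the latter case, for all large $P$, the infinite film has a unique periodic state. This state attracts every initial state and has zero cycle-averaged magnetization.

We now display the thickness as a subscript.

**Corollary 3 (crossover).** Let $3\le L<L'\le1/(2H_0)$. There is a unique $R_c(L,L')$ such that $\Gamma_L^+<\Gamma_{L'}$ for $R<R_c$ and $\Gamma_L>\Gamma_{L'}^+$ for $R>R_c$. It satisfies
$$\left|\frac{4(R_c-1)^2}{LL'}-1-\frac{H_0}2\right|\le\frac{L'H_0^2}{2}.\tag{6}$$
No three thicknesses in this range share a crossing.

*Proof.* Put $u=2R-2$ and $h=H_0$. Equation (4) gives
$$\Gamma_{L'}-\Gamma_L=\frac{8(L'-L)}h\left(1+\frac h2-\frac{u^2}{LL'}\right)+\varepsilon',\qquad|\varepsilon'|\le4hL'.\tag{7}$$
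For $-2<u\le L/4$ we have $u^2/(LL')\le1/3$, so this difference exceeds $4hL$.

For $u\ge L/4$ we have $\lambda_L-\lambda_{L'}\ge2u/(hLL')\ge1$, and so $\ell_L>\ell_{L'}$. Since $\partial\Gamma/\partial R=16\ell$ wherever the derivative exists, the difference decreases strictly to $-\infty$. It therefore has exactly one zero, and (7) gives (6).

If $L<L'<L''$ shared a crossing, (6) would give $L''/L\le(1+\eta)/(1-\eta)$ with $\eta=L''h^2/2\le1/(8L'')$. This contradicts $L''/L>1+2/L''$. ∎

So the thicker film has the higher transition temperature below $R_c$, and the thinner film has it above $R_c$. Expanding (6),
$$R_c(L,L')=1+\tfrac12\sqrt{LL'}\,\bigl(1+\tfrac14H_0\bigr)+O(H_0^2).\tag{8}$$
In this regime the drift with amplitude is real, with initial slope $\sqrt{LL'}/8$. Because $\Gamma$ is piecewise linear in $R$, the crossings can be found exactly. For the thicknesses of Ref. [6] they are as follows.

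| $(L,L')$ | $R_c$ as $H_0\to0$ | $R_c$ at $H_0=0.1$ | $(\ell_L,\ell_{L'})$ at that crossing |
|---|---|---|---|
| $(3,4)$ | $1+\sqrt3\approx2.732$ | $133/48\approx2.771$ | $(44,38)$ |
| $(3,5)$ | $1+\sqrt{15}/2\approx2.936$ | $1311/440\approx2.980$ | $(47,36)$ |
| $(4,5)$ | $1+\sqrt5\approx3.236$ | $263/80\approx3.288$ | $(43,39)$ |

The lateral size enters (5) only through a common factor. The reversal therefore occurs at $1+\frac12\sqrt{LL'}+O(H_0)$ for every $\nu$, including the infinite film. Moreover, for $R>1$, $\theta_*$ has a minimum at $L=2R-2$. Strong surfaces make it first fall and then rise with thickness.

Mean-field theory misses this behavior. There a layer-uniform state produces an exchange field $(4R+1)M$ at the surface and $6M$ inside. At $R=5/4$ the solution started from saturation is thus independent of $L$ for any drive. The lattice film instead reverses through a droplet spanning all layers, whose wall energy is proportional to $K$ and whose Zeeman energy is proportional to $L$.

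### B. Energy landscape

Take a constant field $0<h\le1/(2L)$, and identify a state with its set $S$ of plus spins. Its energy relative to the all-minus state $\emptyset$ is
$$E(S)=2\sum_{\text{broken bonds}}J_{ij}-2h|S|.$$
A *column* consists of the $L$ sites at one in-plane position. A *row* is a straight segment of columns, and a *box* is a rectangle of columns. Spins outside a box are minus unless stated otherwise. A box is *full* if all its spins are plus.

Let $a$ and $a+D$ be the smallest and largest numbers of plus spins in a layer. Let $p$ be the smallest perimeter of a layer. At least $D$ interlayer bonds are broken, and $|S|\le La+(L-1)D$. Hence
$$E(S)\ge2Kp-2hLa+[2-2h(L-1)]D,\tag{9}$$
and the bracket is at least 1.

**Lemma 4.**

(i) In the infinite film, $E(S)\ge2h|S|$ whenever $|S|\le L\lambda^2$.

(ii) In an $m\times m'$ box $B$, the minimum energy is $\min(0,E(B))$, where $E(B)=4K(m+m')-2hLmm'$. If $E(B)<0$, the full box is the only minimizer. If $m,m'\ge4\lambda$, then $E(S)-E(B)\ge h|B\setminus S|$.

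(iii) Let $N\ge4\ell$ be finite and put $a^*=\ell^2-\ell+1$. If $S\neq\emptyset$ and $a\le a^*$, then $E(S)>0$. If $a=a^*$ and $D\ge1$, then $E(S)\ge\Gamma$.

*Proof.* Suppose a layer meets $r$ and $r'$ lattice lines in the two in-plane directions and contains no line winding around the sample. Its perimeter is then at least $2(r+r')$, and $rr'\ge a$.

(i) Here $a\le\lambda^2$, so $p\ge4\sqrt a\ge4a/\lambda$. Equation (9) gives $E\ge2hLa+D\ge2h|S|$.

(ii) Here $p\ge2a(1/m+1/m')$, so $E(S)\ge aE(B)/(mm')+D$. This gives the first two claims. If $m,m'\ge4\lambda$, then $E(B)\le-hLmm'$. The third claim follows because $|B\setminus S|\le L(mm'-a)$.

(iii) If some layer has more than $N^2/2$ plus spins, then $D\ge7\ell^2$. In that case $E\ge D-2hLa\ge6\ell^2$, while $\Gamma\le8K\ell+2\le2\ell^2+2$.

Otherwise, a layer containing a winding line has perimeter at least $N\ge4\ell$, because at least half of the transverse lines contain both signs. So $p\ge4\sqrt a$, and
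$$E\ge2hL\sqrt a\,(2\lambda-\sqrt a)+D>0.$$
If $a=a^*>\ell(\ell-1)$, then $r+r'\ge2\ell$ and $p\ge4\ell$. With $D\ge1$, Eq. (9) gives $E\ge\Gamma$. ∎

**Lemma 5.** Any square box can be filled from $\emptyset$ along a path of energy at most $\Gamma^+$.

*Proof.* Pass through the boxes $\lfloor q/2\rfloor\times\lceil q/2\rceil$ for $q=2,3,\dots$. Step $q$ adds a row of $\lfloor q/2\rfloor$ columns. When its first column is complete, the energy is
$$g(q)=4Kq-2hL\left(\lfloor(q-1)^2/4\rfloor+1\right).$$
Since $g(q+1)-g(q)=2hL(\lambda-\lfloor q/2\rfloor)$, the maximum is $g(2\ell)$. Also $\Gamma=g(2\ell)+2-2h(L-1)$.

Fill the columns one at a time from the top. During step $q$ the in-plane wall energy is at most $4Kq$, and at most one interlayer bond is broken. The energy is therefore at most $g(q)+2+2h(L-1)\le\Gamma+4hL$. For $q\le3$ it is at most $\Gamma$, because $g(4)-g(3)\ge6hL$.

Now let $R\ge2/3$ and $q\ge4$. Fill the first two columns of the row together, two spins per layer, from the top. While $j\le L-1$ layers have been touched, at most two interlayer bonds are broken, and the energy is at most
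$$g(q)+2hL-4R-4(L-1-j)+4-2h(2j-1).$$
This is largest at $j=L-1$, where it equals
$$g(q)+2-2h(L-1)+(2+4h-4R).$$
The last bracket is nonpositive because $h\le1/6$. The first spin in the bottom layer gives exactly $g(q)+2-2h(L-1)\le\Gamma$. Later states in this step have the same in-plane energy, at most one broken interlayer bond, and more plus spins. ∎

Partly reversed layers can trap the dynamics. The next lemma bounds the depth of all such traps independently of $h$. Its first case adapts the density estimates used for minimal surfaces.

**Lemma 6.** There is a constant $W(L,R)$ with the following property. Let $\lambda\notin\mathbb Z$, and let the region be a box or a finite periodic sample with both sides longer than $\lambda$. Then every $S$ is joined to the empty or the full state by a path of energy at most $E(S)+W$.

*Proof.* It suffices to lower the energy of any other state across a bounded barrier, and then to repeat. Let $Y$ be the set of positions whose column contains both signs.

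*Case $Y\ne\emptyset$.* Let $U_r$ be the in-plane ball of graph radius $r$ about a point of $Y$, and put $y_r=|Y\cap U_r|$. Choose layer $k$ with probability $J_k/K$, and copy its spins to all layers over $U_r$. Only the columns in $Y\cap U_r$ change. Each saves at least 2 in interlayer energy and costs at most $2hL\le1$ in field energy.

Between adjacent columns that are both uniform afterwards, the mean in-plane energy is unchanged, by the choice of the weights. Every other affected pair joins $Y\cap U_r$ to $Y\cap(U_{r+1}\setminus U_r)$. There are at most $4(y_{r+1}-y_r)$ such pairs, and each costs at most $2K$. The mean energy change is thus at most
$$8K(y_{r+1}-y_r)-y_r.$$
Choose $r_0$ with $(1+1/(8K))^{r_0}>(2r_0+1)^2$. If the displayed quantity were nonnegative for all $r<r_0$, we would have $y_{r_0}>|U_{r_0}|$. So some $r<r_0$ and some $k$ lower the energy. This move changes at most $L(2r_0+1)^2$ spins, so its barrier is bounded in terms of $L$ and $R$.

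*Case $Y=\emptyset$.* We flip whole columns, and each such flip has a bounded barrier. If a minus column has at least two plus neighbors, flipping it lowers the energy. Otherwise each plus component is a rectangle or a band winding around the sample.

If a rectangle has a side $m<\lambda$, delete a boundary row of that length. The energy changes by at most $2hLm-4K<0$. If there is no such rectangle, a row of length $m>\lambda$ can be added to a component. The energy then changes by at most $4K-2hLm<0$. In both moves, the states between column flips lie at most $4K$ above the start. ∎

We enlarge $W$ so that it exceeds both $12K+2$ and the cost of any single flip.

### C. The ordered regime

Reverse all spins, so that the initial state is $\emptyset$. By (T1), it suffices to show that the film stays minus in the constant field $h=H_0$.

**Fixed sample.** Suppress every flip that would make $a>a^*$. By reversibility, the restricted chain occupies a state $S$ with probability at most $e^{-\beta E(S)}$ at any time. A flip can be suppressed only when $a=a^*$ and $D\ge1$. Lemma 4(iii) therefore gives, for the unrestricted chain,
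$$\Pr(S_t\ne\emptyset)\le Ce^{-\beta/C}+Ct\,e^{-\beta\Gamma}.\tag{10}$$
If $(1+\delta)\theta<\Gamma$, this tends to zero uniformly for $t\le2P^{1+\delta}$. The film is ordered.

For an arbitrary initial state and $\theta>3W$, choose a time in the first cycle at which $h(t)=h$ is close to $H_0$ and $\lambda(h)\notin\mathbb Z$. Put
$$\tau=e^{\beta(W+1)}.$$
Over the next $\tau$ time units, the driven and constant-field trajectories coincide except with probability $C\beta\tau^2/P\to0$. By Lemma 6 and (T4), they reach the empty or the full state with probability tending to 1. Equation (10) or its mirror image applies from then on, because it uses only $|h(t)|\le H_0$. Hence $\langle|Q|\rangle\to1$.

**Large samples.** We use a restricted ensemble, as in Ref. [14]. Put $t=2P^{1+\delta}$. By (T2), we may follow a given spin inside a region of at most $C\min(N,t)^2$ columns.

Let $\tilde\mu$ be the Gibbs measure in this region, conditioned on all connected plus clusters having size at most $V=L\lambda^2$. Deleting clusters preserves this condition. By Lemma 4(i), given sets $S_1,\dots,S_j$ are all clusters with probability at most $\exp(-2\beta h\sum_r|S_r|)$. Only boundedly many cluster shapes can touch a given site. It follows that $\tilde\mu(s_i=+1)\le Ce^{-2\beta h}$. It also follows that a flip at $i$ would violate the condition with probability at most $Ce^{-2\beta h(V-1)}$.

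Start the dynamics from $\tilde\mu$ and suppress the violating flips. This process is stationary, and until its first suppressed flip it lies above the process started from $\emptyset$. Since $2hV=8K^2/(Lh)$, a suppressed flip occurs by time $t$ with probability at most
$$CP^{1+2\bar\nu+3\delta}\exp\left[\beta\left(1-\frac{8K^2}{Lh}\right)\right].$$
This tends to zero if $\theta<\theta_*-1$ and $\delta$ is small. The film is ordered.

### D. The disordered regime

We show that the film forgets its initial state within one cycle. Choose $h<H_0$ close to $H_0$, with $\lambda(h)\notin\mathbb Z$ and with $h$ different from all possible values of $|\phi_i|$. In this subsection, $\lambda$, $E$ and $\Gamma^+$ refer to this $h$.

Let $[t_1,t_2]$ be the part of the first cycle in which $h(t)\ge h$. Its length is at least $P/C$. Let $\xi$ start from $\emptyset$ at time $t_1$ and evolve in the constant field $h$. It lies below every driven trajectory throughout this interval.

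**Growth.** Put $b=\lfloor2\lambda\rfloor+1$, and call a $b\times b$ box a *block*. Consider the successive boxes
$$(b-1)\times(b-1),\quad(b-1)\times b,\quad b\times b,\quad b\times(b+1).$$
The first has energy in $[0,8K]$, and the energies decrease along the list. A block has negative energy.

Let $B\subset B'$ be consecutive boxes in the list, and freeze the exterior of $B'$ to minus. The extra row can be filled at energy at most $E(B)+4K+2$. Also $E(B)-E(B')\le2hLb-4K\le8K$. By Lemma 4(ii), (T1) and (T3), once $B$ is full in $\xi$, the box $B'$ becomes full within mean time $Ce^{\beta G}$, where
$$G=12K+2<16K^2+4K\le\Gamma.$$
In particular, a full block produces a full block shifted by one lattice step within this mean time.

Once a box has been full, (T1) shows that $\xi$ dominates its Gibbs measure with minus exterior at all later times. For a block, this measure gives the full state a probability tending to 1, by Lemma 4(ii).

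**Fixed sample.** In the first box of the list, $E_{\min}=0$. By Lemma 5 and (T3), it fills within mean time $Ce^{\beta\Gamma^+}$. By the growth estimate, every block has then been full after a total mean time $Ce^{\beta\Gamma^+}$.

If $\theta>\Gamma^+(H_0)$ and $h$ is close enough to $H_0$, this time is $o(P)$. Thus $\xi$ is all plus at $t_2$ with probability tending to 1. On that event all driven trajectories have merged.

**Nucleation in large samples.** Now assume $\theta>\theta_*+5W$. We first show that an empty block fills within time $\tau$ with probability at least $e^{-\beta\Gamma^+}/C$.

By Lemma 5 and (T3), the first excursion from $\emptyset$ reaches the full state with at least this probability. The waiting time at $\emptyset$ is independent of that event, and it is below $\tau/2$ with probability tending to 1. By Lemma 6 and (T4), the excursion reaches the empty or the full state within a further time $\tau/2$, up to a negligible probability. This proves the claim.

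Fix a site $i$ and a box $B^*$ of side $2m+1$ centered on its column, with $m\ge2\lambda$ and $hm>9\theta$. Put $d=\lfloor Pe^{-\beta(W+3)}\rfloor$. There are at least $\min(N,d)^2/C$ disjoint blocks within distance $d$ of $i$. Give each block $d$ successive trials of duration $\tau$, restarting it from $\emptyset$ each time with minus exterior. These trials are independent and lie below $\xi$. Their expected number of successes is at least
$$C^{-1}P^{1+2\bar\nu}e^{-\beta(\Gamma^++3W+9)}.$$
This diverges for $h$ close to $H_0$, because $\Gamma^+\le8K^2/(Lh)+4K+4$ and $4K+13<2W$.

So, with probability tending to 1, some such block is full within time $d\tau\le Pe^{-2\beta}$. Growth carries it to all the blocks in $B^*$ within mean time $Cde^{\beta G}\le CPe^{-3\beta}$. Hence $B^*$ is full at time $t_1+Pe^{-\beta}$ with probability at least $1/2$.

We can repeat this whole experiment independently at least $e^\beta/C$ times before $t_3=t_2-e^{3\beta}$. Up to a negligible probability, $B^*$ has therefore been full in $\xi$ before $t_3$.

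**Loss of memory in large samples.** Let $\mu^\pm$ be the Gibbs measures in $B^*$ at field $h$ with plus or minus exterior. Up to a negligible probability, every driven trajectory during $[t_3,t_2]$ lies between two driven processes in $B^*$:

- a lower process with minus exterior, started from $\mu^-$;
- an upper process with plus exterior, started from the full state.

Let $A$ be the event that these two differ at site $i$ at time $t_2$.

First suppose the field equals $h$ throughout $[t_3,t_2]$. The lower process is then stationary. With plus exterior, any state can be filled column by column in lexicographic order, each column from the top. Every flipped spin has at least two plus neighbors in its layer, so the energy never exceeds its starting value by more than 2. By (T4), a stationary copy reaches the full state, and so merges with the upper process, up to a negligible probability. Consequently
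$$\Pr(A)\le\mu^+(s_i=+1)-\mu^-(s_i=+1)+\text{negligible}.$$

Under $\mu^-$, condition on the minus spins connected to the exterior. If they do not include $i$, then $i$ lies in a region with plus boundary, whose law dominates $\mu^+$. If they do include $i$, there are at least $m$ minus spins. By Lemma 4(ii), this has probability at most $Ce^{-\beta hm}$. Thus $\Pr(A)\le CP^{-9}$.

The true field differs from $h$ by at most $Ce^{3\beta}/P$ on $[t_3,t_2]$. Define the *type* of a ring as the set of values of $\phi$ for which it would act. The event $A$ depends only on the initial states and on the sites, times, signs and types of the rings.

Each nonzero type probability has the form $ce^{\pm2\beta h}$, or $1-e^{\pm2\beta(\phi+h)}$ with $\phi+h\ne0$. The true field therefore multiplies it by at most $1+\eta$, where $\eta=C\beta e^{3\beta}/P$. The number $\mathcal N$ of rings is Poisson with mean at most $Ce^{3\beta}$. Since $\theta>6$, we have $\langle(1+\eta)^{2\mathcal N}\rangle\to1$. Cauchy–Schwarz then gives $\Pr(A)\le CP^{-9/2}$ in the true field.

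Start the all-plus and all-minus trajectories at time $t_2-nP$. Let $\rho_n$ be the largest probability, over sites, that they differ at that site at time $t_2$. We have shown that $\rho_1\le P^{-4}$ for large $P$. By (T1) and (T2), any two trajectories started at time 0 differ at a given site at any time $t\ge P$ with probability at most $CP^{-2}$.

**Uniqueness in the infinite film.** We use the doubling argument of Aizenman and Holley [21]. Apart from the exceptional event in (T2), a disagreement after $2n$ cycles requires two independent events:

- a disagreement within distance $CnP$ after the first $n$ cycles;
- a disagreement of the extreme trajectories restarted for the last $n$ cycles.

Therefore
$$\rho_{2n}\le C(nP)^2\rho_n^2+e^{-nP}.$$
The quantity $z_n=(nP)^2\rho_n$ satisfies $z_1\le P^{-2}$ and $z_{2n}\le4Cz_n^2+4(nP)^2e^{-nP}$. For large $P$ it stays below $1/(8C)$ along the powers of 2. Since $\rho_n$ is nonincreasing, $\rho_n\to0$. The periodic state is thus unique and attracts every initial state.

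**The order parameter.** A finite sample also has a unique periodic state, by irreducibility. In all cases this state is invariant under spin reversal combined with a shift of time by $P/2$. Its cycle-averaged magnetization is therefore zero.

By the loss of memory just proved, the magnetization averaged over a cycle has conditional mean $o(1)$, given the state one full cycle before that cycle begins. Hence
$$\langle Q^2\rangle\le3/n+o(1),$$
and the film is disordered. This completes the proofs of Theorems 1 and 2. ∎

## IV. CONCLUSION

We have derived the low-frequency transition line of the driven Ising film directly from its lattice dynamics. The reversal of the thickness dependence seen in Ref. [6] is proved in this regime, and its location is explicit. It occurs near $1+\frac12\sqrt{LL'}$, which depends on the two films being compared and lies far above the special point $R\approx1.5$. In a fixed sample it shifts linearly with the amplitude. A single thickness-independent $R_c$ is therefore not a general property of driven films.

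The results have two limits. First, they concern $H_0\le1/(2L)$ and $P\to\infty$, so they do not contradict the data of Ref. [6] at $P=100$. Second, order is established over $P^\delta$ cycles from saturation, and in the steady state of a fixed sample for $3W<\theta<\Gamma$. For a fixed sample, the threshold is the sharp limit of the freezing line of Ref. [8]. For the infinite film, we have proved uniqueness above the threshold, but not that order below it lasts for infinitely many cycles.
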